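\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\DM}{\mathcal{DM}^{\infty}(\Omega)}
\newcommand{\BVL}{BV(\Omega)\cap L^\infty(\Omega)}
\newcommand{\hh}{\mathcal{H}^{N-1}}
\newcommand{\LLN}{\mathcal{L}^N}
\newcommand{\ut}{\widetilde{u}}
\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}
\newcommand{\pair}[2][u]{(\bb(\cdot,#1),D#1)_{#2}}
\newcommand{\Pair}[1]{[\bb(\cdot,u),Du]_{#1}}
\newcommand{\pscal}[2]{\left\langle #1,\,#2\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
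\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A short proof of the divergence chain rule]
{A short proof of the divergence chain rule\\ for irregular fields and BV functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Divergence-measure fields, functions of bounded variation, pairings, chain rule, relaxation}
\subjclass[2010]{26B30, 49Q15, 49J45}

\begin{abstract}
Crasta, De Cicco and Malusa have proved a chain rule for the divergence of $\B(x,u(x))$, where $u$ is a bounded $BV$ function and the fields $\B(\cdot,t)$ are bounded with measure divergence. We give a short proof under the same assumptions. By slicing the chosen pointwise representative of $u$ together with $u$ itself, we obtain in one computation the bound on the pairing measure and its absolutely continuous, Cantor and jump parts. The coarea and Gauss--Green formulas follow. The characterization of the lower semicontinuous pairings and the relaxation formula are obtained from an explicit recovery sequence, made of two convolutions.
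\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the formula
\begin{equation}\label{f:classical}
\Div(\B(x,u))=(\Div_x\B)(x,u)+\bb(x,u)\cdot\nabla u,
\qquad \bb:=\partial_t\B,
\end{equation}
in an open set $\Omega\subseteq\R^N$. It is elementary for $C^1$ data. Crasta, De Cicco and Malusa \cite{CDM26} have extended it to bounded functions $u$ of bounded variation, and to bounded fields $\bb_t:=\bb(\cdot,t)$ whose divergences are dominated by one finite measure $\sigma$.

\smallskip
\noindent\emph{The purpose of this paper.}
Write $\Div_x\B(\cdot,t)=F(\cdot,t)\,\sigma$. Since $\sigma$ may charge the jump set of $u$, one has to select there a value $u^\lambda=(1-\lambda)u^-+\lambda u^+$, by means of a Borel function $\lambda\colon\Omega\to[0,1]$. The last term of \eqref{f:classical} is then replaced by the \emph{nonlinear $\lambda$-pairing}
\[
\pair{\lambda}:=\Div(\B(x,u))-F(x,u^\lambda)\,\sigma .
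\]
The main theorem of \cite{CDM26} says that this distribution is a measure bounded by $\|\bb\|_\infty|Du|$, and expresses its density through weak normal traces of the fields $\bb_t$ (Theorems 4.7 and 6.3 there). Its variational counterpart identifies the selections $\lambda$ that make the pairing lower semicontinuous, and shows that the resulting pairing is a relaxed functional (Theorems 8.8, 8.10 and 9.1). Our purpose is to prove both parts directly. We use textbook facts on $BV$ functions and one fact on divergence-measure fields: their divergence vanishes on $\hh$-null sets.

\smallskip
\noindent\emph{The literature.}
The linear pairing, for $\bb$ independent of $t$, is due to Anzellotti \cite{Anz} and to Chen and Frid \cite{ChenFrid}. The selections $\lambda$ were introduced in \cite{CDM}, and the density was represented by traces on level sets in \cite{CCDM}. Crasta and De Cicco \cite{CD4} defined a nonlinear pairing with the mean of $F(x,u^-)$ and $F(x,u^+)$ in place of $F(x,u^\lambda)$. In \cite{CD5} they proved coarea, representation and relaxation formulas in a setting where $\sigma\ll\LLN$, so that $\lambda$ plays no role. For an application of this theory to conservation laws see \cite{CD6}.

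The proof in \cite{CDM26} treats the parts of $Du$ separately. The bound is first obtained for the pairing of \cite{CD4}, by mollifying $\B$ and using the chain rule in $BV$. The jump part rests on the theorem of \cite{CD4} on traces of composite fields, and the absolutely continuous part is also taken from \cite{CD4}. The Cantor part requires a second approximation of $\bb$, a slicing theorem for densities, and the representation theorem of \cite{CCDM}. The variational results use the approximation theorem of Comi and Leonardi \cite{ComiLeo}. None of these results is used below.

\smallskip
\noindent\emph{Explanation of the proof.}
Let $E_t:=\{u>t\}$. By Fubini's theorem,
\begin{equation}\label{f:idea}
\pair{\lambda}=\int_\R\Big(\Div(\chi_{E_t}\bb_t)-\chi_{\{u^\lambda>t\}}\Div\bb_t\Big)\,dt .
\end{equation}
For a.e.\ $t$, the set $\{u^\lambda>t\}$ lies between the measure-theoretic interior and closure of $E_t$, up to a $\sigma$-null set. By the Gauss--Green formula, the integrand is therefore the perimeter measure of $E_t$ times a normal trace of $\bb_t$: the exterior one where $u^\lambda>t$, and the interior one elsewhere. The coarea formula in $BV$ now gives the whole density at once.

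Slicing of this kind is used in \cite[Theorem 4.1]{CD5} and \cite[Theorem 5.1]{CDM26}. In the latter the same selection $\lambda$ is kept at every level, which excludes the pairing $\pair{\lambda}$ (see \cite[Remark 5.2]{CDM26}). The point of \eqref{f:idea} is to let the selection depend on the level, and to start the proof from this identity.

For the variational part we observe that the convergence considered in \cite{CDM26} asks for no control of gradients. A recovery sequence can then be written down: up to a cut-off and a smoothing of $\lambda$, it is
\[
\rho_n*u+(4\lambda-2)\,\rho_n*|u-\rho_n*u| ,
\]
where $\rho_n$ is a radial mollifier. The lower bound is the Fatou argument of \cite{CDM26}. One correction is needed here: the formula in \cite[Theorem 9.1]{CDM26} is stated for every weight $\varphi\in C^1_c(\Omega)$, but it may fail when $\varphi$ takes negative values (Example~\ref{ex:sign}). We prove it for $\varphi\ge0$, as a case of a formula valid for all $\varphi$.

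\smallskip
\noindent\emph{Outline.}
Sections~\ref{s:prelim} and~\ref{s:ipo} fix the notation and the assumptions, and include proofs of two known lemmas. The chain rule is Theorem~\ref{t:main} in Section~\ref{s:pair}. Section~\ref{s:green} derives the coarea and Gauss--Green formulas. Semicontinuity and relaxation are treated in Sections~\ref{s:sc} and~\ref{s:relax}.

\section{Notation and preliminaries}\label{s:prelim}

Throughout, $\Omega\subseteq\R^N$ is open and $N\ge2$. For a unit vector $\nu$ we set $H_\nu:=\{z: z\cdot\nu>0\}$. We fix a radial function $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$, and set $\rho_n(z):=n^N\rho(nz)$. Functions on $\Omega$ are extended by zero. A \emph{selection} is a Borel function $\lambda\colon\Omega\to[0,1]$.

\subsection{Functions of bounded variation}
For $E\subseteq\Omega$, let $E^1$ and $E^0$ be the sets of points of $\Omega$ where $E$ has density $1$ and $0$. For $u\in\BVL$ we write $E_t:=\{u>t\}$ and
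\[
u^-(x):=\sup\{t: x\in E_t^1\},\qquad
u^+(x):=\inf\{t: x\in E_t^0\},\qquad
u^\lambda:=(1-\lambda)u^-+\lambda u^+ ,
\]
where $\lambda$ is a selection, possibly a constant $s\in[0,1]$. These are bounded Borel functions. Where $u^-=u^+$, their value is denoted by $\ut$. By definition,
\begin{equation}\label{f:levels}
t\le u^-\ \text{ on }E_t^1,\qquad
t\ge u^+\ \text{ on }E_t^0,\qquad
u^-\le t\le u^+\ \text{ elsewhere}.
\end{equation}
We fix a Borel unit vector field $\nu_u$ with $Du=\nu_u|Du|$. The following facts are in \cite[Theorems 3.40, 3.59, 3.61, 3.77, 3.78 and Lemma 3.76]{AFP}.

\begin{itemize}
\item[(P1)] If $E$ has finite perimeter in $\Omega$, with reduced boundary $\partial^*E\subset\Omega$ and interior normal $\nu_E$, then $D\chi_E=\nu_E\,\hh\res\partial^*E$, and $\hh$-a.e.\ point of $\Omega$ is in $E^0\cup E^1\cup\partial^*E$. If $x\in\partial^*E$ and $\nu=\nu_E(x)$, then as $r\to0^+$ we have $\chi_E(x+r\,\cdot)\to\chi_{H_\nu}$ in $L^1_{\rm loc}$ and
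\[
r^{1-N}\int\eta\Big(\frac{y-x}{r}\Big)\,d|D\chi_E|(y)\to\int_{\nu^\perp}\eta\,d\hh
\qquad\forall\eta\in C_c(\R^N).
\]
\item[(P2)] For $\hh$-a.e.\ $x\in\Omega$ there is a unit vector $\nu$ such that
\[
u(x+r\,\cdot)\to u^-(x)+(u^+(x)-u^-(x))\chi_{H_\nu}\quad\text{in }L^1_{\rm loc}.
\]
The set $J_u$ of such points with $u^-<u^+$ is countably $\hh$-rectifiable, with normal $\nu=\nu_u$ $\hh$-a.e. Moreover $|Du|\ll\hh$ and $|Du|\res J_u=(u^+-u^-)\hh\res J_u$. We set $D^du:=Du\res(\Omega\setminus J_u)$.
\item[(P3)] For a.e.\ $t$ the set $E_t$ has finite perimeter in $\Omega$, and
\[
Du=\int_\R D\chi_{E_t}\,dt,\qquad |Du|=\int_\R|D\chi_{E_t}|\,dt .
\]
\item[(P4)] If $\Sigma\subset\Omega$ is countably $\hh$-rectifiable and oriented by $\nu$, then for $\hh$-a.e.\ $x\in\Sigma$ the functions $u(x+r\,\cdot)$ converge in $L^1_{\rm loc}$ to a constant $u^i(x)$ on $H_{\nu(x)}$ and to a constant $u^e(x)$ on $H_{-\nu(x)}$.
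\end{itemize}

We need the coarea formula for integrands that depend on the level. This form is classical too (compare \cite{DM}).

\begin{lemma}\label{l:coarea}
Let $u\in\BVL$. For a.e.\ $t$ we have $\nu_{E_t}=\nu_u$ $|D\chi_{E_t}|$-a.e. For every bounded Borel function $g$ on $\Omega\times\R$,
\begin{equation}\label{f:coarea}
\int_\R\int_\Omega g(x,t)\,d|D\chi_{E_t}|\,dt=\int_\Omega\int_0^1 g(x,u^s(x))\,ds\,d|Du| .
\end{equation}
\end{lemma}

\begin{proof}
By (P3), $\iint(1-\nu_u\cdot\nu_{E_t})\,d|D\chi_{E_t}|\,dt=|Du|(\Omega)-\int\nu_u\cdot dDu=0$, which gives the first claim.

For the second, we may assume $g\ge0$, and we split $\Omega$ into $\Omega\setminus J_u$ and $J_u$. By \eqref{f:levels} and (P2), $t=\ut$ $\hh$-a.e.\ on $\partial^*E_t\setminus J_u$. So on $\Omega\setminus J_u$ the formula is (P3) applied to $g(x,\ut(x))$. If $x\in J_u$ and $u^-(x)<t<u^+(x)$, then $E_t$ has density $1/2$ at $x$. Hence, by (P1) and \eqref{f:levels}, for a.e.\ $t$ and up to $\hh$-null sets,
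\[
J_u\cap\{u^-<t<u^+\}\subseteq J_u\cap\partial^*E_t\subseteq J_u\cap\{u^-\le t\le u^+\}.
\]
By Fubini's theorem, $J_u$ contributes $\int_{J_u}\int_{u^-}^{u^+}g\,dt\,d\hh$ to the left side of \eqref{f:coarea}. The substitution $t=u^s(x)$ concludes the proof.
\end{proof}

\subsection{Divergence-measure fields}
Let $\DM$ be the space of fields $\A\in L^\infty(\Omega;\R^N)$ such that $\Div\A$ is a finite measure. For such fields $|\Div\A|\ll\hh$ \cite[Proposition 3.1]{ChenFrid}. It is convenient to define normal traces pointwise.

\begin{definition}\label{d:trace}
Let $\A\in L^\infty(\Omega;\R^N)$, $x\in\Omega$ and $|\nu|=1$. We denote by $\Tr(\A;x,\nu)$ the number $\tau$, if there is one, such that
\begin{equation}\label{f:trace}
-\lim_{r\to0^+}\int_{H_\nu}\A(x+rz)\cdot\nabla\eta(z)\,dz=\tau\int_{\nu^\perp}\eta\,d\hh
\qquad\forall\eta\in C^1_c(\R^N).
\end{equation}
On a countably $\hh$-rectifiable set $\Sigma$ oriented by $\nu$ we put
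\[
\Tr^i(\A,\Sigma)(x):=\Tr(\A;x,\nu(x)),\qquad
\Tr^e(\A,\Sigma)(x):=-\Tr(\A;x,-\nu(x)).
\]
Reduced boundaries are oriented by $\nu_E$, and $J_u$ by $\nu_u$.
\end{definition}

The trace of a constant field is $\A\cdot\nu$. Moreover:
\begin{itemize}
\item[(T1)] $|\Tr(\A;x,\nu)|\le\|\A\|_\infty$.
\item[(T2)] If $(\A-\A')(x+r\,\cdot)\to0$ in $L^1(H_\nu\cap B_1)$ and $\Tr(\A';x,\nu)$ exists, then $\Tr(\A;x,\nu)$ exists and has the same value.
\end{itemize}
Property (T2) is clear. For (T1), write $z=z'+s\nu$ with $z'\in\nu^\perp$ and take $\eta(z)=\psi(z')\xi(ks)$, where $\psi\ge0$, $\int_{\nu^\perp}\psi=1$, and $\xi$ decreases from $1$ to $0$ on $[0,1]$ and vanishes afterwards. Then $\int_{H_\nu}|\nabla\eta|\le1+C/k$, and we let $k\to\infty$.

The next lemma is the Gauss--Green formula of Chen and Torres \cite{ChTo} and \v{S}ilhav\'y \cite{Silh}; see also \cite{ComiPayne} and, for general $h$, \cite{CDM}. The proof combines the mollification of \cite{ChenFrid} with the idea, found in \cite{Silh}, of computing the trace by blow-up.

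\begin{lemma}\label{l:GG}
Let $\A\in\DM$ and let $E$ have finite perimeter in $\Omega$. Then $\tau^{i,e}:=\Tr^{i,e}(\A,\partial^*E)$ exist $\hh$-a.e.\ on $\partial^*E$. If a Borel function $h\colon\Omega\to[0,1]$ equals $1$ on $E^1$ and $0$ on $E^0$, up to $|\Div\A|$-null sets, then
\begin{equation}\label{f:GG}
\Div(\chi_E\A)-h\Div\A=\big((1-h)\tau^i+h\,\tau^e\big)|D\chi_E| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_n:=\rho_n*\chi_E$. We have $\Div(\chi_n\A)-\chi_n\Div\A=\A\cdot\nabla\chi_n$, and $|\nabla\chi_n|\le\rho_n*|D\chi_E|$ on any compact subset of $\Omega$ for large $n$. By (P1), $\chi_n\to\chi^*:=\chi_{E^1}+\frac12\chi_{\partial^*E}$ $\hh$-a.e., hence $|\Div\A|$-a.e. In the limit,
\[
|\pscal{\Div(\chi_E\A)-\chi^*\Div\A}{\varphi}|\le\|\A\|_\infty\int_\Omega|\varphi|\,d|D\chi_E|
\qquad\forall\varphi\in C^1_c(\Omega).
\]
Since $\Div\A\res\partial^*E\ll|D\chi_E|$, there is $\tau\in L^1(|D\chi_E|)$ such that
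\begin{equation}\label{f:inner}
\mu:=\Div(\chi_E\A)=\chi_{E^1}\Div\A+\tau|D\chi_E| .
\end{equation}
The first summand is singular with respect to $|D\chi_E|$. By the Besicovitch differentiation theorem and (P1), for $|D\chi_E|$-a.e.\ $x$ the measure $\mu-\tau(x)|D\chi_E|$ has total variation $o(r^{N-1})$ in $B_r(x)$. Testing it with $r^{1-N}\eta((\cdot-x)/r)$ and using (P1), we get
\[
-\int_{\R^N}(\chi_E\A)(x+rz)\cdot\nabla\eta(z)\,dz\to\tau(x)\int_{\nu_E(x)^\perp}\eta\,d\hh .
\]
As $\chi_E(x+r\,\cdot)\to\chi_{H_{\nu_E(x)}}$, this says that $\tau(x)=\tau^i(x)$.

The same argument for $\Omega\setminus E$ gives $\Div((1-\chi_E)\A)=\chi_{E^0}\Div\A-\tau^e|D\chi_E|$. Adding \eqref{f:inner}, we find $\Div\A\res\partial^*E=(\tau^i-\tau^e)|D\chi_E|$. Therefore
\[
h\Div\A=\chi_{E^1}\Div\A+h(\tau^i-\tau^e)|D\chi_E| ,
\]
and we subtract this from \eqref{f:inner}.
\end{proof}

\begin{remark}\label{r:ACM}
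These are the weak normal traces of \cite{ACM}, used in \cite{CDM26}. There, the outward trace on the boundary of a $C^1$ open set $D\Subset\Omega$ is the density of $\chi_D\Div\A-\Div(\chi_D\A)$, which by \eqref{f:inner} is $-\Tr(\A;x,\nu_D(x))$. The traces on a countably $\hh$-rectifiable set $\Sigma$ are then defined by covering $\hh$-almost all of $\Sigma$, from either side, by countably many such boundaries. Thus, for $\A\in\DM$, the traces in Definition~\ref{d:trace} exist $\hh$-a.e.\ on $\Sigma$ and agree with the usual ones.
\end{remark}

\section{Assumptions on the vector fields}\label{s:ipo}

From now on $\bb\colon\Omega\times\R\to\R^N$ satisfies the assumptions of \cite[Section 3]{CDM26}:
\begin{itemize}
\item[(b1)] $\bb$ is bounded and Borel;
\item[(b2)] $\bb(x,\cdot)$ is continuous for $\LLN$-a.e.\ $x$;
\item[(b3)] $\bb_t:=\bb(\cdot,t)\in\DM$ for every $t$;
\item[(b4)] the smallest measure $\sigma$ such that $|\Div\bb_t|\le\sigma$ for all $t$ is finite.
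\end{itemize}
Note that $\sigma\ll\hh$ by minimality, and that $|\bb(x,\cdot)|\le\|\bb\|_\infty$ on $\R$ for a.e.\ $x$.

The distribution $\Div_x\bb$ on $\Omega\times\R$ is bounded by $\sigma\otimes\mathcal L^1$, so it has a Borel density $f$ with $|f|\le1$. Testing with products $\varphi(x)\xi(t)$, for $\varphi$ in a countable dense family, shows that $\Div\bb_t=f(\cdot,t)\sigma$ for a.e.\ $t$. We set
\[
\B(x,t):=\int_0^t\bb(x,s)\,ds,\qquad F(x,t):=\int_0^t f(x,s)\,ds,\qquad \B_t:=\B(\cdot,t).
\]
Then $F(x,\cdot)$ is $1$-Lipschitz, and $\Div\B_t=F(\cdot,t)\sigma$ for every $t$. These two properties determine $F(x,\cdot)$ for $\sigma$-a.e.\ $x$, so $F$ is the function used in \cite{CDM26}.

For $\A=\bb_t$, the integral on the left of \eqref{f:trace} is Borel in $(x,\nu,t)$ and continuous in $r$, and it suffices to check \eqref{f:trace} for countably many $\eta$. Hence $\Tr(\bb_t;x,\nu)$ exists on a Borel set of triples $(x,\nu,t)$ and is a Borel function there. We extend it by zero.

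Let $\Sigma\subset\Omega$ be an oriented countably $\hh$-rectifiable set. By Remark~\ref{r:ACM} and Fubini's theorem, at $\hh$-a.e.\ $x\in\Sigma$ the traces of $\bb_s$ exist for a.e.\ $s$. At such a point, dominated convergence in \eqref{f:trace} shows that the traces of $\B_t$ exist for \emph{every} $t$, and
\begin{equation}\label{f:beta}
\beta^{i,e}(x,t):=\Tr^{i,e}(\B_t,\Sigma)(x)=\int_0^t\Tr^{i,e}(\bb_s,\Sigma)(x)\,ds .
\end{equation}

\section{Nonlinear pairings and their representation}\label{s:pair}

\begin{definition}[\cite{CDM26}]
Let $u\in\BVL$, $\vv(x):=\B(x,u(x))$, and let $\lambda$ be a selection. The nonlinear $\lambda$-pairing and the external $\lambda$-pairing are the distributions
\begin{align*}
\pair{\lambda}&:=\Div\vv-F(x,u^\lambda)\,\sigma,\\
\Pair{\lambda}&:=\Div\vv-\big((1-\lambda)F(x,u^-)+\lambda F(x,u^+)\big)\,\sigma .
\end{align*}
\end{definition}

Their densities will be expressed through the Borel functions
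\[
\gamma^i(x,t):=\Tr(\bb_t;x,\nu_u(x)),\qquad
\gamma^e(x,t):=-\Tr(\bb_t;x,-\nu_u(x)).
\]

\begin{theorem}[Chain rule]\label{t:main}
Let $\bb$ satisfy {\rm(b1)--(b4)}, let $u\in\BVL$, and let $\lambda$ be a selection. Then $\vv\in\DM$, and
\[
\pair{\lambda}=\theta_\lambda|Du|,\qquad \Pair{\lambda}=\theta^\lambda|Du|,
\]
where
\begin{align}
\theta_\lambda(x)&=\int_0^{\lambda(x)}\gamma^e(x,u^s(x))\,ds+\int_{\lambda(x)}^1\gamma^i(x,u^s(x))\,ds,\label{f:theta}\\
\theta^\lambda(x)&=\lambda(x)\int_0^1\gamma^e(x,u^s(x))\,ds+(1-\lambda(x))\int_0^1\gamma^i(x,u^s(x))\,ds.\label{f:thetaext}
\end{align}
In particular, as measures in $\Omega$,
\begin{equation}\label{f:bound}
|\pair{\lambda}|\le\|\bb\|_\infty|Du|,\qquad
|\Pair{\lambda}|\le\|\bb\|_\infty|Du| .
\end{equation}
\end{theorem}

\begin{proof}
Fix $M>\|u\|_\infty$ and put $h_t:=\chi_{\{u^\lambda>t\}}+\lambda\chi_{\{u^\lambda=t\}}$. Then
\[
\vv=\B_{-M}+\int_{-M}^M\chi_{E_t}\bb_t\,dt,\qquad
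F(\cdot,u^\lambda)=F(\cdot,-M)+\int_{-M}^M h_t\,f(\cdot,t)\,dt ,
\]
and $\Div\B_{-M}=F(\cdot,-M)\sigma$.

For all but countably many $t$ we have $\sigma(\{u^\lambda=t\})=0$. For these $t$, \eqref{f:levels} shows that $h_t=1$ $\sigma$-a.e.\ on $E_t^1$ and $h_t=0$ $\sigma$-a.e.\ on $E_t^0$. Thus Lemma~\ref{l:GG} applies to $\bb_t$, $E_t$ and $h_t$ for a.e.\ $t$. Since $\nu_{E_t}=\nu_u$, the traces appearing there are $\gamma^{i,e}(\cdot,t)$. For $\varphi\in C^1_c(\Omega)$, we use in turn Fubini's theorem, \eqref{f:GG} and \eqref{f:coarea}:
\begin{align*}
\pscal{\pair{\lambda}}{\varphi}
&=\int_{-M}^M\pscal{\Div(\chi_{E_t}\bb_t)-h_t\Div\bb_t}{\varphi}dt\\
&=\int_\R\int_\Omega\varphi(x)\,g(x,t)\,d|D\chi_{E_t}|\,dt\\
&=\int_\Omega\varphi(x)\int_0^1 g(x,u^s(x))\,ds\,d|Du| ,
\end{align*}
where $g(x,t):=(1-h_t(x))\gamma^i(x,t)+h_t(x)\gamma^e(x,t)$.

Let $t=u^s(x)$. If $u^-(x)<u^+(x)$, then $h_t(x)$ is $1$ for $s<\lambda(x)$ and $0$ for $s>\lambda(x)$. If $u^-(x)=u^+(x)$, then $t$ does not depend on $s$, and $h_t(x)=\lambda(x)$. In both cases the last inner integral equals \eqref{f:theta}.

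It follows that $\Div\vv=F(x,u^\lambda)\sigma+\theta_\lambda|Du|$ is a finite measure. By definition we then have
\[
\Pair{\lambda}=(1-\lambda)\pair{0}+\lambda\pair{1},
\]
which gives \eqref{f:thetaext}. Finally, \eqref{f:bound} follows from (T1).
\end{proof}

The formulas of \cite{CDM26} for the separate parts of the pairings can be read off from the theorem.

\begin{corollary}\label{c:parts}
In the setting of Theorem~\ref{t:main} the following hold.
\begin{itemize}
\item[(i)] On $J_u$ we have $\gamma^{i,e}(\cdot,t)=\Tr^{i,e}(\bb_t,J_u)$. With $\beta^{i,e}$ given by \eqref{f:beta} for $\Sigma=J_u$, $\hh$-a.e.\ on $J_u$,
\begin{align*}
(u^+-u^-)\theta_\lambda&=\beta^i(x,u^+)-\beta^i(x,u^\lambda)+\beta^e(x,u^\lambda)-\beta^e(x,u^-),\\
(u^+-u^-)\theta^\lambda&=(1-\lambda)\big(\beta^i(x,u^+)-\beta^i(x,u^-)\big)+\lambda\big(\beta^e(x,u^+)-\beta^e(x,u^-)\big).
\end{align*}
\item[(ii)] For $|D^du|$-a.e.\ $x$, with $t:=\ut(x)$, the set $E_t$ has finite perimeter, $x\in\partial^*E_t$, and
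\[
\theta_\lambda(x)=\theta^\lambda(x)=\Tr^i(\bb_t,\partial^*E_t)(x)=\Tr^e(\bb_t,\partial^*E_t)(x).
\]
\item[(iii)] The absolutely continuous part of both pairings is $\bb(x,u)\cdot\nabla u\,\LLN$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Substitute $t=u^s(x)$ in \eqref{f:theta} and \eqref{f:thetaext}, and use \eqref{f:beta}.

(ii) Outside $J_u$ we have $u^-=u^+$ $\sigma$-a.e., so all the pairings coincide there. Taking $\lambda=0$ and $\lambda=1$, their density is $\gamma^i(x,\ut)=\gamma^e(x,\ut)$. Now consider the pairs $(x,t)$ such that $E_t$ has finite perimeter, $x\in\partial^*E_t$, $\nu_{E_t}(x)=\nu_u(x)$, and both traces of $\bb_t$ exist at $x$. They form a Borel set, because $D\chi_{E_t}(B_r(x))$ and $|D\chi_{E_t}|(B_r(x))$ are Borel in $(x,t)$ and left-continuous in $r$. If $g$ is the characteristic function of its complement, the left side of \eqref{f:coarea} vanishes by Lemmas~\ref{l:coarea} and~\ref{l:GG}. Hence the set contains $(x,\ut(x))$ for $|D^du|$-a.e.\ $x$.

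(iii) By (b1) and (b2), $x\mapsto\bb(x,\cdot)$ is a bounded measurable map into the separable Banach space $C([-M,M];\R^N)$. Thus $\LLN$-a.e.\ $x$ is a Lebesgue point of this map. At such a point, (T2) gives $\gamma^{i,e}(x,t)=\bb(x,t)\cdot\nu_u(x)$ for all $|t|\le M$. So $\theta_\lambda=\theta^\lambda=\bb(x,u)\cdot\nu_u$ $\LLN$-a.e.
\end{proof}

\begin{remark}
Part (i) is written as in \cite[Proposition 4.6]{CDM26}. In its restatement in \cite[Theorem 6.3]{CDM26}, the factor $u^+-u^-$ and the formula for $\theta^\lambda$ are misprinted.
\end{remark}

\section{The coarea and Gauss--Green formulas}\label{s:green}

We next recover Theorems 5.1 and 7.1 of \cite{CDM26}. Here $u\in\BVL$, $\lambda$ is a selection, and $[\A,D\chi_E]_\lambda:=\Div(\chi_E\A)-\chi_E^\lambda\Div\A$ is the linear pairing.

\begin{corollary}[Coarea formula]
For every $\varphi\in C^1_c(\Omega)$,
\[
\pscal{\Pair{\lambda}}{\varphi}=\int_\R\pscal{[\bb_t,D\chi_{E_t}]_\lambda}{\varphi}dt .
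\]
\end{corollary}

\begin{proof}
The function $\chi_{E_t}^\lambda$ is $1$ on $E_t^1$, $0$ on $E_t^0$, and $\lambda$ elsewhere. By Lemmas~\ref{l:coarea} and~\ref{l:GG}, for a.e.\ $t$,
\[
[\bb_t,D\chi_{E_t}]_\lambda=\big((1-\lambda)\gamma^i(\cdot,t)+\lambda\gamma^e(\cdot,t)\big)|D\chi_{E_t}| .
\]
Integrate in $t$, and use \eqref{f:coarea} and \eqref{f:thetaext}.
\end{proof}

\begin{corollary}[Gauss--Green formulas]
Let $E\Subset\Omega$ have finite perimeter, and let $\beta^{i,e}$ and $u^{i,e}$ refer to $\Sigma=\partial^*E$. Then
\begin{align*}
\int_{E^1}F(x,u^\lambda)\,d\sigma+\pair{\lambda}(E^1)&=-\int_{\partial^*E}\beta^i(x,u^i)\,d\hh,\\
\int_{E^1\cup\partial^*E}F(x,u^\lambda)\,d\sigma+\pair{\lambda}(E^1\cup\partial^*E)&=-\int_{\partial^*E}\beta^e(x,u^e)\,d\hh .
\end{align*}
The same holds for $\Pair{\lambda}$, with $(1-\lambda)F(x,u^-)+\lambda F(x,u^+)$ in place of $F(x,u^\lambda)$.
\end{corollary}

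\begin{proof}
For either pairing, the left sides are $\Div\vv(E^1)$ and $\Div\vv(E^1\cup\partial^*E)$. Apply \eqref{f:GG} to $\vv$, with $h=\chi_{E^1}$ and with $h=\chi_{E^1\cup\partial^*E}$, and test with a function equal to $1$ near $\overline E$. This shows that they equal $-\int_{\partial^*E}\Tr^{i,e}(\vv,\partial^*E)\,d\hh$. Since
\[
|\vv(y)-\B(y,u^{i,e}(x))|\le\|\bb\|_\infty|u(y)-u^{i,e}(x)|\qquad\text{for a.e.\ }y,
\]
(P4), (T2) and \eqref{f:beta} give $\Tr^{i,e}(\vv,\partial^*E)(x)=\beta^{i,e}(x,u^{i,e}(x))$ for $\hh$-a.e.\ $x\in\partial^*E$.
\end{proof}

\section{Semicontinuity}\label{s:sc}

Given $u\in\BVL$, let $\lambda_L(x)$ be the smallest maximum point of $s\mapsto F(x,u^s(x))$ on $[0,1]$. This is a selection: $\lambda_L(x)\le a$ exactly when the maxima over $[0,a]$ and $[0,1]$ agree, and both are suprema of countably many Borel functions. In the same way, the smallest minimum point $\lambda_U$ is a selection. Denote the corresponding pairings by $\pair{L}$ and $\pair{U}$. For every selection $\lambda$,
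\begin{equation}\label{f:order}
\pair{L}\le\pair{\lambda}\le\pair{U}.
\end{equation}
For $\varphi\in C^1_c(\Omega)$, with positive and negative parts $\varphi_\pm$, we define
\begin{equation}\label{f:G}
\begin{split}
\mathcal G^\varphi(u)&:=\int_\Omega\varphi_+\,d\pair{L}-\int_\Omega\varphi_-\,d\pair{U}\\
&\phantom{:}=-\int_\Omega\B(x,u)\cdot\nabla\varphi\,dx-\int_\Omega\max_{u^-(x)\le t\le u^+(x)}\big(\varphi(x)F(x,t)\big)\,d\sigma .
\end{split}
\end{equation}

\begin{definition}[\cite{CDM26}]\label{d:conv}
A sequence $(u_n)\subset\BVL$ belongs to $\mathcal A(u)$ if
\begin{itemize}
\item[(i)] $u_n\to u$ in $L^1(\Omega)$;
\item[(ii)] $u^-\le\liminf_n u_n^-\le\limsup_n u_n^+\le u^+$ $\sigma$-a.e.;
\item[(iii)] $|u_n^\pm|\le g$ $\sigma$-a.e., for some $g\in L^1(\Omega;\sigma)$ independent of $n$.
\end{itemize}
\end{definition}

The following lemma takes the place of the theorem of Comi and Leonardi \cite{ComiLeo}. Their theorem also provides strict convergence in $BV$, which is not needed here.

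\begin{lemma}[Recovery sequence]\label{l:rec}
For every $u\in\BVL$ and every selection $\lambda$ there is a uniformly bounded sequence $(u_n)\subset C_c^\infty(\Omega)$ such that $u_n\to u$ in $L^1(\Omega)$ and $u_n\to u^\lambda$ $\sigma$-a.e. In particular $(u_n)\in\mathcal A(u)$, and for every selection $\Lambda$
\begin{equation}\label{f:rec}
\pscal{\pair[u_n]{\Lambda}}{\varphi}\to\pscal{\pair{\lambda}}{\varphi}
\qquad\forall\varphi\in C^1_c(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Let $m_n:=\rho_n*u$ and $d_n:=\rho_n*|u-m_n|$. These functions are smooth and uniformly bounded, and $\|d_n\|_{L^1(\R^N)}\le\|u-m_n\|_{L^1(\R^N)}\to0$.

Let $x$ and $\nu$ be as in (P2), and put $U_n(z):=u(x+z/n)$. Write $(\rho*\chi_{H_\nu})(z)=\Phi(z\cdot\nu)$, where $\Phi(s):=\int_{\{z\cdot\nu<s\}}\rho\,dz$. Since $\Phi(0)=1/2$,
\[
\int\rho\,|\chi_{H_\nu}-\rho*\chi_{H_\nu}|\,dz
=\int_{-\infty}^0\Phi\,\Phi'\,ds+\int_0^\infty(1-\Phi)\,\Phi'\,ds=\frac14 .
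\]
By (P2), we conclude that for $\hh$-a.e.\ $x$, hence for $\sigma$-a.e.\ $x$,
\begin{align*}
m_n(x)&=\int\rho\,U_n\,dz\to\frac{u^+(x)+u^-(x)}2,\\
d_n(x)&=\int\rho\,|U_n-\rho*U_n|\,dz\to\frac{u^+(x)-u^-(x)}4 .
\end{align*}
By density in $L^1(\Omega;\sigma)$, choose smooth $\lambda_n\colon\Omega\to[0,1]$ with $\lambda_n\to\lambda$ $\sigma$-a.e. Choose also $\zeta_n\in C^\infty_c(\Omega;[0,1])$ with $\zeta_n\to1$ pointwise in $\Omega$. Then
\[
u_n:=\zeta_n\big(m_n+(4\lambda_n-2)\,d_n\big)
\]
has the required properties, and it is in $\mathcal A(u)$ because $\sigma$ is finite. Finally, $u_n^\Lambda=u_n$, $\B(x,u_n)\to\B(x,u)$ in $L^1(\Omega)$, and $F(x,u_n)\to F(x,u^\lambda)$ in $L^1(\Omega;\sigma)$. This gives \eqref{f:rec}.
\end{proof}

With this lemma in hand, we argue as in \cite[Theorems 8.8 and 8.10]{CDM26}.

\begin{theorem}\label{t:lsc}
Let $\bb$ satisfy {\rm(b1)--(b4)} and let $u\in\BVL$.
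\begin{itemize}
\item[(a)] For every $(u_n)\in\mathcal A(u)$ and $\varphi\in C^1_c(\Omega)$ we have $\mathcal G^\varphi(u)\le\liminf_n\mathcal G^\varphi(u_n)$. In particular, if $\varphi\ge0$,
\[
\pscal{\pair{L}}{\varphi}\le\liminf_n\pscal{\pair[u_n]{L}}{\varphi}.
\]
\item[(b)] A selection $\lambda$ satisfies
\begin{equation}\label{f:lsc}
\pscal{\pair{\lambda}}{\varphi}\le\liminf_n\pscal{\pair[u_n]{\lambda}}{\varphi}
\end{equation}
for all $(u_n)\in\mathcal A(u)$ and all nonnegative $\varphi\in C_c^\infty(\Omega)$ if and only if $\pair{\lambda}=\pair{L}$, that is, $F(x,u^\lambda)=\max_{[u^-,u^+]}F(x,\cdot)$ $\sigma$-a.e.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We use the second line of \eqref{f:G}. Its first integral is continuous under $L^1$ convergence. Let $\Psi$ and $\Psi_n$ be the integrands of the second one, for $u$ and $u_n$. For $\sigma$-a.e.\ $x$ and every $\varepsilon>0$, the interval $[u_n^-(x),u_n^+(x)]$ is eventually contained in $[u^-(x)-\varepsilon,u^+(x)+\varepsilon]$. Since $F(x,\cdot)$ is continuous, $\limsup_n\Psi_n\le\Psi$ $\sigma$-a.e. Moreover $|\Psi_n|\le\|\varphi\|_\infty\,g$, because $|F(x,t)|\le|t|$. Fatou's lemma gives $\limsup_n\int\Psi_n\,d\sigma\le\int\Psi\,d\sigma$.

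(b) If $\pair{\lambda}=\pair{L}$, then \eqref{f:lsc} follows from (a) and from \eqref{f:order} applied to $u_n$. Conversely, use \eqref{f:lsc} on the sequence that Lemma~\ref{l:rec} associates with $\lambda_L$. By \eqref{f:rec} we get $\pair{\lambda}\le\pair{L}$, and \eqref{f:order} gives equality.
\end{proof}

\section{The pairing as a relaxed functional}\label{s:relax}

For $\varphi\in C^1_c(\Omega)$ and $w\in W^{1,1}(\Omega)\cap L^\infty(\Omega)$, let
\[
\mathcal F^\varphi(w):=\int_\Omega\varphi\,\bb(x,w)\cdot\nabla w\,dx .
\]
Its relaxation at $u\in\BVL$ is
\[
\overline{\mathcal F^\varphi}(u):=\inf\Big\{\liminf_n\mathcal F^\varphi(u_n):\ (u_n)\in\mathcal A(u),\ u_n\in W^{1,1}(\Omega)\Big\}.
\]

\begin{theorem}\label{t:relax}
Let $\bb$ satisfy {\rm(b1)--(b4)}. For every $u\in\BVL$ and $\varphi\in C^1_c(\Omega)$,
\[
\overline{\mathcal F^\varphi}(u)=\int_\Omega\varphi_+\,d\pair{L}-\int_\Omega\varphi_-\,d\pair{U}.
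\]
In particular, $\overline{\mathcal F^\varphi}(u)=\int_\Omega\varphi\,d\pair{L}$ if $\varphi\ge0$.
\end{theorem}

\begin{proof}
If $w\in W^{1,1}(\Omega)\cap L^\infty(\Omega)$, then by \eqref{f:bound} and Corollary~\ref{c:parts}(iii) all its pairings equal $\bb(x,w)\cdot\nabla w\,\LLN$. Hence $\mathcal F^\varphi(w)=\mathcal G^\varphi(w)$, and Theorem~\ref{t:lsc}(a) gives $\overline{\mathcal F^\varphi}(u)\ge\mathcal G^\varphi(u)$.

For the opposite inequality, let $\lambda:=\lambda_L$ on $\{\varphi\ge0\}$ and $\lambda:=\lambda_U$ on $\{\varphi<0\}$. The sequence of Lemma~\ref{l:rec} is admissible, and by \eqref{f:rec}
\[
\mathcal F^\varphi(u_n)\to\pscal{\pair{\lambda}}{\varphi}=\mathcal G^\varphi(u).\qedhere
\]
\end{proof}

\begin{example}\label{ex:sign}
The last assertion of Theorem~\ref{t:relax} needs the sign condition. Let $\Omega=(-1,1)^N$, $\Sigma=\Omega\cap\{x_1=0\}$, $\bb(x,t)=\operatorname{sign}(x_1)\,e_1$ and $u=\chi_{\{x_1>0\}}$. Then $\sigma=2\hh\res\Sigma$, $F(x,t)=t$, and $\pair{L}=-\hh\res\Sigma$. The functions $u_n:=\min\{1,\max\{0,nx_1\}\}$ form a sequence in $\mathcal A(u)$, and $\mathcal F^\varphi(u_n)\to\int_\Sigma\varphi\,d\hh$. If this integral is negative, then
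\[
\overline{\mathcal F^\varphi}(u)<0<\int_\Omega\varphi\,d\pair{L}.
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{ACM}
L.~Ambrosio, G.~Crippa and S.~Maniglia,
\emph{Traces and fine properties of a $BD$ class of vector fields and applications},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{14} (2005), 527--561.

\bibitem{AFP}
L.~Ambrosio, N.~Fusco and D.~Pallara,
\emph{Functions of bounded variation and free discontinuity problems},
Oxford University Press, 2000.

\bibitem{Anz}
G.~Anzellotti,
\emph{Pairings between measures and bounded functions and compensated compactness},
Ann. Mat. Pura Appl. (4) \textbf{135} (1983), 293--318.

\bibitem{ChenFrid}
G.-Q.~Chen and H.~Frid,
\emph{Divergence-measure fields and hyperbolic conservation laws},
Arch. Ration. Mech. Anal. \textbf{147} (1999), 89--118.

\bibitem{ChTo}
G.-Q.~Chen and M.~Torres,
\emph{Divergence-measure fields, sets of finite perimeter, and conservation laws},
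Arch. Ration. Mech. Anal. \textbf{175} (2005), 245--267.

\bibitem{CCDM}
G.~E.~Comi, G.~Crasta, V.~De~Cicco and A.~Malusa,
\emph{Representation formulas for pairings between divergence-measure fields and $BV$ functions},
arXiv:2208.10812.

\bibitem{ComiLeo}
G.~E.~Comi and G.~P.~Leonardi,
\emph{Measures in the dual of $BV$: perimeter bounds and relations with divergence-measure fields},
arXiv:2407.06224.

\bibitem{ComiPayne}
G.~E.~Comi and K.~R.~Payne,
\emph{On locally essentially bounded divergence measure fields and sets of locally finite perimeter},
Adv. Calc. Var. \textbf{13} (2020), 179--217.

\bibitem{CD4}
G.~Crasta and V.~De~Cicco,
\emph{An extension of the pairing theory between divergence-measure fields and $BV$ functions},
arXiv:1804.06249.

\bibitem{CD5}
G.~Crasta and V.~De~Cicco,
\emph{On the variational nature of the Anzellotti pairing},
arXiv:2207.06469.

\bibitem{CD6}
G.~Crasta and V.~De~Cicco,
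\emph{Uniqueness for scalar conservation laws with divergence-measure flux},
arXiv:2612.44900.

\bibitem{CDM}
G.~Crasta, V.~De~Cicco and A.~Malusa,
\emph{Pairings between bounded divergence-measure vector fields and $BV$ functions},
arXiv:1902.06052.

\bibitem{CDM26}
G.~Crasta, V.~De~Cicco and A.~Malusa,
\emph{On the divergence of the composition of irregular fields with $BV$ functions},
arXiv:2604.14033, version dated April 15, 2026.

\bibitem{DM}
G.~Dal~Maso,
\emph{Integral representation on $BV(\Omega)$ of $\Gamma$-limits of variational integrals},
Manuscripta Math. \textbf{30} (1980), 387--416.

\bibitem{Silh}
M.~\v{S}ilhav\'y,
\emph{Divergence measure fields and Cauchy's stress theorem},
Rend. Sem. Mat. Univ. Padova \textbf{113} (2005), 15--45.

\end{thebibliography}

\end{document}
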